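\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}
\newcommand{\hf}{\tfrac12}
\begin{document}

\title{The two-impurity, two-channel Kondo model without discrete symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the solution of the two-impurity, two-channel Kondo model to the
case where odd-even, particle-hole, parity and time-reversal symmetry may all
be broken. The known line and surface of non-Fermi-liquid fixed points are
slices of a manifold parametrized by the compact group $E_8$. Ten of its
dimensions conserve spin, flavour and charge. The complete finite-size
spectrum consists of two shifted $E_8$ lattices, and stability is decided by
the distance to a three-dimensional lattice. Generic particle-hole asymmetry
destabilizes the marginal line, but an explicitly given part of the marginal
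surface survives. Off that surface we find a stable non-Fermi-liquid phase
that needs no discrete symmetry. It has residual entropy $\ln 2$, and $C/T$
diverges with an exponent between $5/6$ and $1$. For weakly coupled impurities
with parity or time-reversal symmetry, the scaling equations form a Toda
chain, which gives the phase boundary in closed form.
\end{abstract}
\maketitle

A non-Fermi-liquid impurity state can be seen in a real metal only if it
withstands the presence of other impurities and does not rely on symmetries
that the host lacks. The same conditions decide whether it is a useful
starting point for a lattice problem.

A pair of two-channel Kondo impurities is the standard test case. Each
impurity alone is overscreened \cite{NB,AL}. The pair was studied with the
numerical renormalization group (NRG) \cite{IJW} and then by Georges and
Sengupta \cite{GS}. They showed that, with odd-even symmetry, the RKKY
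coupling generates a line of fixed points. It is labelled by a parameter
$\sqrt6-3<x\le1$, positive on the ferromagnetic side. They later included
odd-even asymmetry and obtained a two-parameter surface \cite{KQ}. Both
solutions assume particle-hole symmetry. The effect of breaking it was left as
an outstanding question in Ref.~\cite{KQ}, which reports an instability of the
line for $x>0$, and was raised again in Ref.~\cite{CZ}. More recently, Tsvelik
and Kotliar \cite{TK} treated the spin sector of $N$ impurities. They list
intersite hopping that involves the channel degrees of freedom as an open
problem.

In this letter we treat the two-impurity model assuming only the conservation
of total spin, flavour and charge. We construct a manifold of fixed points
through the decoupled one, obtain its spectrum and operator content, and find
its stable part for every combination of the discrete symmetries. We work in
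boundary conformal field theory and take the single-impurity solution as known.

The conduction electrons are eight chiral fermions $\psi_{li\alpha}(r)$, as in
Ref.~\cite{GS}. Pauli matrices $\vec\tau$, $\vec t$, $\vec\sigma$ act on the
site, flavour (channel) and spin indices $l,i,\alpha$, and
$\psi_{e,o}=(\psi_1\pm\psi_2)/\sqrt2$. The hamiltonian is
\begin{equation}
H=iv_F\int dr\,\psi^\dagger\partial_r\psi
+J\sum_{l=1,2}\vec S_l\cdot\psi_l^\dagger\frac{\vec\sigma}{2}\psi_l+H' ,
\end{equation}
with all interactions at $r=0$. Here $H'$ is any local term invariant under
$G_0=SU(2)_{\rm spin}\times SU(2)_{\rm flavour}\times U(1)_{\rm charge}$.
Among the allowed terms are
\begin{align}
H'={}&I\,\vec S_1\cdot\vec S_2
+J_-(\vec S_1+\vec S_2)\cdot\psi^\dagger\tau^x\frac{\vec\sigma}{2}\psi
+V_e\psi_e^\dagger\psi_e+V_o\psi_o^\dagger\psi_o\nonumber\\
&+I_f\,\vec F_1\cdot\vec F_2+I_c\,(B_1^\dagger B_2+{\rm h.c.})+\dots
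\label{Hprime}
\end{align}
The first line is the conventional model with potential scattering. The second
contains flavour exchange and pair hopping, with
$\vec F_l=\psi_l^\dagger(\vec S_l\cdot\vec\sigma)\,\vec t\,\psi_l$ and
$B_l=\psi_l^{T}t^y\sigma^y(\vec S_l\cdot\vec\sigma)\psi_l$.

Four discrete symmetries may or may not be present. They are parity $\cal P$
($1\leftrightarrow2$), odd-even exchange $\cal X$ ($\psi\to\tau^z\psi$),
particle-hole conjugation $\cal C$ ($\psi\to\sigma^y\psi^\dagger$) and time
reversal $\cal T$. A $G_0$-invariant Fermi liquid has a scattering matrix
$S\in U(2)$ acting on $l$, which transforms as
\begin{equation}
{\cal P}:S\to\tau^xS\tau^x,\quad {\cal X}:S\to\tau^zS\tau^z,\quad
{\cal C}:S\to S^*,\quad {\cal T}:S\to S^T .
\label{discrete}
\end{equation}

Let us recall how a general fixed point is described \cite{Cardy,AL}.
Exchanging space and imaginary time turns it into an operator $D$ on the
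antiperiodic Fock space, which maps incoming to outgoing states. Scatterers in
series multiply. The residual entropy is $\ln\langle0|D|0\rangle$, and the
one-particle block of $D/\langle0|D|0\rangle$ is the elastic scattering
matrix. After the modular transformation $\tilde q\to q$, the traces
\begin{equation}
Z=\Tr D\,\tilde q^{\,L_0-1/3},\qquad
Z_{\rm op}=\Tr D^\dagger D\,\tilde q^{\,L_0-1/3}
\end{equation}
take the form $\sum q^{\Delta-1/3}$. In $Z$ the $\Delta$ are the finite-size
levels, in units of $\pi v_F/L$. In $Z_{\rm op}$ they are the dimensions of
the boundary operators. For the single impurity $l$, the operator $D_l$ equals
$\sqrt2$, $0$, $-\sqrt2$ on the $SU(2)_2$ spin towers $j_l=0,\hf,1$.

We also use the Majorana form of that solution \cite{EK,ML}. The electron
bilinears of site $l$ generate $SO(8)_1$, whose towers we call
$\sf o,v,s,c$. The electron Fock space is $\sf o+s$, while $\sf o+v$ is the
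Fock space of eight Majorana fermions $\chi_l^A$. Of these, $\chi^{1,2,3}$
form a spin triplet, $\chi^{4,5,6}$ form a flavour triplet, and
$\chi^7\pm i\chi^8$ carry charge $\pm2$. On $\sf o$, $(-1)^{j_l}$ is the
parity of the number of spin Majoranas. On $\sf s$ and $\sf c$, $j_l=\hf$.
The boundary operators of one impurity fill $\sf o+v+s+c$. The eight primaries
of $\sf v$, of dimension $\hf$, are the leading low-energy parts of
$\vec S_l$, $\vec F_l$, $B_l$ and $B_l^\dagger$.

Our construction starts from the two-site space
\begin{equation}
{\cal V}={\cal V}_+\oplus{\cal V}_-,\qquad
{\cal V}_+={\sf(o,o)+(s,s)},\qquad {\cal V}_-={\sf(v,v)+(c,c)} .
\end{equation}
Here ${\cal V}_+$ is the part of the electron Fock space with even charge $Q$.
We bosonize $\chi_1^A+i\chi_2^A\propto e^{i\Phi_A}$, as Ref.~\cite{GS} does in
the spin sector, but now for all $A$. Let $N_A=\int dr\,\partial_r\Phi_A/2\pi$.
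On $\sf(o,o)+(v,v)$ the momenta $N_A$ are integers with even sum. On
$\sf(s,s)+(c,c)$ they are half-odd integers. Their sum is again even, because
this sector contains $\psi^\dagger\tau^y\psi$, a singlet of the diagonal
$SO(8)$, and the only singlets among the $256$ spinor ground states have
momenta $\pm(\hf,\dots,\hf)$. The momenta thus form the even self-dual lattice
$\Gamma$ of $E_8$, and $\cal V$ is the vacuum representation of the level-one
$E_8$ current algebra \cite{GO}.

Let $\theta=\pm1$ on ${\cal V}_\pm$ and $\Pi=(1+\theta)/2$. The operator
$\theta$ is a central element of the ${\rm Spin}(8)$ of site $2$, so it belongs
to $E_8$. It reverses $\chi_2^A$, and hence $\theta N_A\theta=-N_A$. The
subgroup $K\subset E_8$ that commutes with $\theta$ is generated by the $120$
electron bilinears. An element of $K$ acts on ${\cal V}_+$ as an elastic
scatterer $\pm S\in SO(16)$, and only $1$ and $\theta$ act trivially. For any
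$g\in E_8$ we define
\begin{equation}
D_g=2\,\Pi\,g\,\Pi\quad\text{on }{\cal V}_+,\qquad
D_g=0\quad\text{on states of odd charge.}
\label{Dg}
\end{equation}

Every $D_g$ is a conformally invariant boundary condition. To see this, take
an auxiliary impurity with two states $\eta^z=\pm1$, which scatters all
electrons with $S=\eta^z$. It has $D=1+(-1)^Q$, which is (\ref{Dg}) at $g=1$.
Flipping $\eta^z$ changes all eight phase shifts by $\pi/2$, so it is
accompanied by a field from the periodic sector of the electrons \cite{SS}.
The half of that sector with even charge is ${\cal V}_-$. The boundary
operators ${\cal V}_+\oplus\eta^x{\cal V}_-$ therefore obey the $E_8$ current
algebra.

A boundary perturbation by a current of such a mutually local algebra is
exactly marginal. It acts on $D$ through the exponential of its zero mode, and
leaves the algebra in the boundary spectrum \cite{RS}. Write
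$g=e^{i(Y_++Y_-)}$, with $Y_\pm$ even and odd under $\theta$, and perturb by
the current $Y_++\eta^xY_-$. On ${\cal V}_+$ the trace over $\eta$ gives
$g+\theta g\theta=2\Pi g\Pi$. On odd states the result vanishes, because
conjugation by $\eta^x$ preserves the perturbation and reverses $S$. This
establishes (\ref{Dg}). The general mechanism is known from orbifold boundary
states and continuous non-invertible defects \cite{orb}.

Since $\langle0|D_g|0\rangle=2$, all these fixed points have residual entropy
$\ln2$, and their elastic scattering matrix vanishes. The eight $N_A$ are a
maximal commuting set of $\theta$-odd generators, so the Cartan decomposition
\cite{Helg} reads
\begin{equation}
g=k_1\,e^{i\pi\xi\cdot N}k_2,\qquad k_1,k_2\in K,\quad \xi\in{\mathbb R}^8 .
\label{KAK}
\end{equation}
Thus $D_g$ is an inelastic scatterer labelled by $\xi$, placed between two
elastic ones.

The link with the Kondo problem is that two decoupled impurities belong to this
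family. Take $k_1=k_2=1$ and
\begin{equation}
\xi_0=(1,1,1,0,0,0,0,0).
\end{equation}
Then $g$ reverses the six spin Majoranas, so it equals $(-1)^{j_1+j_2}$ on
$\sf(o,o)$. On each $SO(8)$ it is a reflection, which exchanges $\sf s$ and
$\sf c$. It therefore maps $\sf(s,s)$ to $\sf(c,c)$, which $\Pi$ removes. Hence
$D_g$ is $2(-1)^{j_1+j_2}$ on $\sf(o,o)$ and zero elsewhere. This is exactly
the product of the two single-impurity operators.

At this point the operator conjugate to $\xi_A$ is the $(A,A)$ component of a
$\sf(v,v)$ multiplet of dimension one. There is only one such multiplet, the
product of the single-impurity primaries. It follows that $I$, $I_f$ and $I_c$
shift, at first order, the first three, the next three and the last two
components of $\xi$. The line of Ref.~\cite{GS} is $\xi=(1+x/3)\xi_0$.

We can now compute the spectrum. Any $h\in E_8$ is conjugate to some
$e^{2\pi i\mu\cdot N}$. Since $\Gamma$ is self-dual, Poisson summation gives
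\begin{equation}
\Tr_{\cal V}h\,\tilde q^{\,L_0-1/3}=\Theta_\mu\equiv
q^{-1/3}\prod_{n\ge1}(1-q^n)^{-8}\sum_{\lambda\in\Gamma}q^{|\lambda-\mu|^2/2}.
\end{equation}
Let $\mu$ and $\mu'$ be the vectors associated in this way with $g$ and
$\theta g$. Using $2\Pi=1+\theta$ we obtain
\begin{equation}
Z=\Theta_\mu+\Theta_{\mu'} .
\label{Z}
\end{equation}
The levels are $\hf|\lambda-\mu|^2$ and $\hf|\lambda-\mu'|^2$ with
$\lambda\in\Gamma$, together with the excitations of eight free bosons.

For $g=e^{i\pi\xi\cdot N}$ we have $\mu=\xi/2$, and
$\theta g=g^{-1/2}\theta g^{1/2}$ is conjugate to $\theta$. In the ordinary
bosonization of the electrons, ${\cal V}_+$ and ${\cal V}_-$ have integer and
half-odd momenta. Thus $\mu'=e_1$, where $e_A$ denotes a unit vector.
Table~\ref{tab1} lists the lowest levels for $\xi=(1+x/3)\xi_0$. They reproduce
every energy and total degeneracy tabulated in Ref.~\cite{GS}.

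The operator content follows in the same way. In $Z_{\rm op}$ we need the trace
of $(1+\theta)(1+g^{-1}\theta g)$, and (\ref{KAK}) gives
$\theta g^{-1}\theta g=k_2^{-1}e^{2\pi i\xi\cdot N}k_2$. Therefore
\begin{equation}
Z_{\rm op}=\Theta_0+\Theta_\xi+2\Theta_{e_1}.
\label{Zop}
\end{equation}
The first term is the current algebra. Its only operators with $\Delta\le1$ are
the identity and the $248$ currents, which move $g$ along the manifold. The
term $\Theta_{e_1}$ is the modular transform of $\sf(o,o)+(s,s)-(v,v)-(c,c)$,
namely $\sf(o,s)+(s,o)+(v,c)+(c,v)$. These operators have half-odd spin and
cannot enter $H'$. All instabilities must come from $\Theta_\xi$.

Next we impose $G_0$. It rotates the Dirac fermions $e^{i\Phi_A}$ by matrices in
$SO(3)\times SO(3)\times SO(2)$. It thus lies in the level-one algebra
$SU(3)\times SU(3)\times SU(2)$ built from them, which accounts for five of the
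eight bosons. The other three are neutral under $G_0$, with momenta of the form
\begin{equation}
[a,b,c]\equiv(a,a,a,b,b,b,c,c).
\end{equation}
The two nontrivial towers of $SU(3)_1$ start with an $SO(3)$ triplet of
dimension $1/3$, so their singlets have dimension at least $4/3$. The
nontrivial tower of $SU(2)_1$ has no state of zero charge. A $G_0$ singlet of
dimension below $4/3$ must then lie in the vacuum tower of all three factors.
Its remaining momentum belongs to the lattice $\Lambda$ of vectors $[a,b,c]$ in
$\Gamma$. For these, $a,b,c$ are all integer or all half-odd, and $3a+3b+2c$ is
even. Equivalently, $\lambda=m\rho_x+n\rho_y+p\beta$ with integer $m,n,p$ and
\begin{equation}
\rho_x=[\hf,\hf,-\hf],\qquad \rho_y=[\hf,\hf,\hf],\qquad \beta=[1,-1,0].
\end{equation}
Since $\hf|\lambda|^2=m^2+mn+n^2+3p^2$, $\Lambda$ is a stack of triangular
lattices. It has six roots, $\pm\rho_x$, $\pm\rho_y$ and
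$\pm\rho_z=\pm(\rho_y-\rho_x)=\pm[0,0,1]$.

There are accordingly ten singlet currents: the six root operators, three boson
gradients and the charge current. They generate a group $\cal G$, locally
$SU(3)\times U(1)\times U(1)$, and $D_g$ is $G_0$-invariant for $g\in\cal G$.
The $\theta$-even combination of $e^{\pm i\rho_a\cdot\Phi}$ is proportional to
$\psi^\dagger\tau^a\psi$. Indeed, for $\rho_z$ it lies in $\sf(o,o)$, for
$\rho_y$ it is an $SO(8)$ singlet, and for $\rho_x$ it is orthogonal to both.
The Cartan decomposition of $\cal G$ is then (\ref{KAK}), with
$k_1,k_2\in U(2)$ acting on $l$ and $\xi=[\xi_s,\xi_f,\xi_c]$. We use the
coordinates
\begin{equation}
u=\frac{3\xi_s+3\xi_f-2\xi_c}{4},\qquad
v=\frac{\xi_s+\xi_f+2\xi_c}{4},\qquad w=\frac{\xi_s-\xi_f}{2},
\end{equation}
in which $\hf|\xi|^2=u^2+3v^2+3w^2$. The vectors $\rho_x$, $\rho_y$, $\beta$
and $\xi_0$ become $(1,0,0)$, $(\hf,\hf,0)$, $(0,0,1)$ and
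$(\tfrac34,\tfrac14,\hf)$.

The spectrum (\ref{Z}) is fully explicit in the case needed for NRG studies with
potential scattering, where $k_2k_1$ multiplies $\psi_{e,o}$ by
$e^{2i\delta_{e,o}}$. Put $\phi=\delta_e-\delta_o$. Apart from the factor
$e^{i(\delta_e+\delta_o)Q}$, $k_2k_1$ is the real rotation matrix $R(2\phi)$ in
the $SU(2)$ subgroup of the root $\rho_x$. The component of
$e^{i\pi\xi\cdot N}$ in that subgroup is
$d={\rm diag}(e^{i\pi u},e^{-i\pi u})$. The class of $g$ is thus fixed by
${\rm tr}\,R(2\phi)d$, and $Q$ is conjugate to $2(N_7-N_8)$. In $\theta g$ the
part of $\xi$ orthogonal to $\rho_x$ can be conjugated away, and $\theta$ acts
on the subgroup as conjugation by $R(\pi/2)$. The class of $\theta g$ is
therefore fixed by ${\rm tr}\,R(2\phi+\pi/2)d$, and contains $\theta$ times an
elastic scatterer. We find
\begin{align}
\mu&=\frac{\xi+(\tilde u-u)\rho_x}{2}+\frac{\delta_e+\delta_o}{\pi}(e_7-e_8),
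&\cos\pi\tilde u&=\cos2\phi\,\cos\pi u,\nonumber\\
\mu'&=e_1+\frac1\pi(\delta_+,\delta_+,\delta_+,\delta_+,
\delta_-,\delta_-,\delta_-,\delta_-),
&\sin2\tilde\phi&=\sin2\phi\,\cos\pi u,
\label{mu}
\end{align}
with $\delta_\pm=(\delta_e+\delta_o\pm\tilde\phi)/2$.

As a check, take $\xi=\xi_0$, $\delta_e=\pi/2$ and $\delta_o=0$. This joins the
two wires into one, on which the impurities act in series as
$D_l^2=1+(-1)^Q$. The spectrum must be that of two Fermi liquids, with phase
shifts $(\pi/2,0)$ and $(\pi/4,-\pi/4)$. It begins with one level at $1/4$ and
$24$ levels at $1/2$, and so does (\ref{mu}).

We turn to stability. The shift by $\xi$ involves only the three neutral
bosons, so the above analysis of singlets applies to $\Theta_\xi$. There is one
singlet operator $O_\lambda=O_{mnp}$ for each $\lambda\in\Lambda$, of dimension
\begin{equation}
\Delta_{mnp}=\hf|\xi-\lambda|^2
=\Big(u-m-\frac n2\Big)^2+3\Big(v-\frac n2\Big)^2+3(w-p)^2 .
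\label{dim}
\end{equation}
Every other singlet in $\Theta_\xi$ either is a descendant of some $O_\lambda$
or has dimension at least $4/3$. It is irrelevant whenever $\xi\notin\Lambda$.

The operator $O_\lambda$ has a simple meaning. Because
$e^{2\pi i\lambda\cdot N}=1$, the element $e^{i\pi\lambda\cdot N}$ commutes with
$\theta$ and is an elastic scatterer $\pm S_\lambda\in U(2)$. We factor it out
of $g$ and represent the rest by the auxiliary impurity:
\begin{equation}
H_\lambda=H_{\rm kin}
+\frac{v_F}{2}\,\eta^x\,(\xi-\lambda)\cdot\partial_r\Phi(0)+y\,\eta^z .
\label{SB}
\end{equation}
The fixed point is $y=0$. The singlet $\eta^z$ flips $\eta^x$, so it has the
X-ray edge dimension $\hf|\xi-\lambda|^2$ and is $O_\lambda$.
Equation (\ref{SB}) is the Ohmic spin-boson model with dissipation strength
$\Delta_\lambda$ \cite{Legg}. When $\Delta_\lambda<1$, $\eta^z$ freezes below
$T^*\propto|y|^{1/(1-\Delta_\lambda)}$. The perturbation $O_\lambda$ thus leads
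to the Fermi liquid $S=\pm k_1S_\lambda k_2$, and the known Bethe ansatz
thermodynamics of that model \cite{CoZ} describes the whole crossover.

It remains to find $S_\lambda$. The element $e^{i\pi\rho_a\cdot N}$ lies in the
$SO(3)\subset SU(3)$ generated by $\psi^\dagger\vec\tau\psi$, and multiplies
$\psi^\dagger\tau^b\psi$ by $(-1)^{\rho_a\cdot\rho_b}$. It is the rotation by
$\pi$ about the axis $a$, so $S_{\rho_a}=\pm i\tau^a$. The element
$e^{i\pi\beta\cdot N}$ commutes with $SU(3)$, so $S_\beta$ is a phase. This
element squares to one and is neither $1$ nor $\theta$, so $S_\beta=\pm i$.
Hence
\begin{equation}
S_{mnp}=\pm\,i^{\,p}\,(i\tau^x)^m(i\tau^y)^n .
\label{Smnp}
\end{equation}

The fixed points with $k_1=k_2=1$ have all four discrete symmetries, as do the
couplings $I,I_f,I_c$ that generate them. For generic $\xi$, $O_\lambda$ is the
only singlet of its dimension. Each symmetry therefore multiplies it by a sign,
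which by continuity does not depend on $\xi$. We evaluate the sign at
$\xi=\lambda$, where $\eta^z$ distinguishes the Fermi liquids $S_\lambda$ and
$-S_\lambda$. Equations (\ref{discrete}) and (\ref{Smnp}) give
\begin{equation}
{\cal P}=(-1)^n,\quad {\cal X}=(-1)^{m+n},\quad
{\cal C}=(-1)^{m+p},\quad {\cal T}=(-1)^{n(m+1)} .
\label{signs}
\end{equation}
This settles the stability problem. \emph{A fixed point with $\xi\notin\Lambda$
is stable if $\Delta_{mnp}>1$ for all $(m,n,p)$ that are even under the
symmetries imposed. It is unstable if one of these dimensions is below $1$.} In
the stable case every allowed perturbation is either irrelevant or tangent to
the manifold, so all nearby models flow to it.

Table~\ref{tab2} applies these results to the line of Ref.~\cite{GS}, and
provides several checks. The operator $O_{000}$ becomes marginal at
$x=\sqrt6-3$, the endpoint found there. The coupling $J_-$ has the symmetry of
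$O_{101}$, which is relevant for $x>0$. It leads to $S=\pm\tau^x$, that is to
screening by the even or the odd electrons alone, as in Ref.~\cite{IJW}. At
$x=1$, the three operators with $S=\pm\tau^a$ all have dimension $2/3$. This is
the known dimension of channel anisotropy in the four-channel model \cite{AL}.

Consider now particle-hole asymmetry. Let $\bar u,\bar v,\bar w$ be the
distances from $u,v,w$ to the nearest integers. The smallest dimensions
(\ref{dim}) of even and of odd parity are
\begin{equation}
\Delta_+=\bar u^2+3\bar v^2+3\bar w^2,\qquad
\Delta_-=(\hf-\bar u)^2+3(\hf-\bar v)^2+3\bar w^2 .
\label{Dpm}
\end{equation}
For equivalent impurities in a generic host, the stable region is $\Delta_+>1$.
It contains no point of the marginal line. For $x<0$, $V_e-V_o$ has the
symmetry of the relevant operator $O_{100}$. For $x>0$, $V_e^2-V_o^2$ has the
symmetry of the relevant operator $O_{101}$.

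The marginal surface behaves differently. The particle-hole symmetric model of
Ref.~\cite{KQ} has an $SO(5)$ symmetry rotating $\chi^{4,\dots,8}$, so its
fixed points lie in the plane $\xi_f=\xi_c$, or $u=v+w$. The part that survives
particle-hole asymmetry is
\begin{equation}
u=v+w,\qquad \bar u^2+3\bar v^2+3\bar w^2>1 .
\end{equation}
This set is not empty. It contains the segment $w=\hf$, $\tfrac14<v\le\hf$,
which starts at the decoupled point and has $\Delta_+=1+v(4v-1)$.

If no discrete symmetry is imposed, stability requires
$\Delta\equiv\min(\Delta_+,\Delta_-)>1$. The largest value of $\Delta$ is
reached above the centre of a triangle of $\Lambda$, halfway between two layers:
\begin{equation}
\Delta_{\max}=\frac13+\frac34=\frac{13}{12}>1 .
\end{equation}
\emph{There is therefore a non-Fermi-liquid phase that is stable against every
weak local perturbation conserving spin, flavour and charge.}

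This phase does not meet the previously known surface. In the plane $u=v+w$,
move $w$ at fixed $v$ to the nearest half-odd integer, a distance
$\epsilon\le\hf$. This raises $3\bar w^2$ by at least $3\epsilon/2$ and lowers
the $u$-dependent terms of (\ref{Dpm}) by at most $\epsilon$. It is thus enough
to consider $\bar w=\hf$. There $\Delta_+-1=\bar v(4\bar v-1)$ and
$\Delta_--1=-(\hf-\bar v)(4\bar v-1)$, which are never both positive.

The phase is nevertheless reached by the hamiltonian (\ref{Hprime}). On the line
$\xi=[1+\zeta,\zeta,0]$, Eq.~(\ref{dim}) gives $\Delta=1+3\zeta^2$ for
$|\zeta|\le1/6$. Near the decoupled point the stable region is the narrow open
horn
\begin{equation}
|\xi_c|+\tfrac32\,|\xi_s-1-\xi_f|<\hf|\xi-\xi_0|^2
\end{equation}
around this line. Weak couplings $I,I_f,I_c$ preserve $\cal X$, so they do not
generate the four $O_\lambda$ that are marginal at $\xi_0$. They shift
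$\xi_s,\xi_f,\xi_c$ independently, so an open set of them flows into the horn.
Any sufficiently weak $G_0$-invariant term can then be added.

The low-temperature properties follow from the operator content. Second-order
perturbation theory in the leading irrelevant operator gives
$C/T\propto T^{2\Delta-3}$, with $1<\Delta\le13/12$ throughout this phase. A
neutral, flavour-singlet spin triplet with dimension below one must be a ground
state of a nontrivial tower of the spin $SU(3)$. Its remaining momentum lies in
$\Lambda\pm\omega$, where $\omega=[\tfrac23,0,0]$ is the projection of
$e_1+e_2$. The lowest such dimension is
\begin{equation}
\Delta_{\rm spin}=\tfrac13+\hf\min_{\lambda\in\Lambda,\,\pm}
|\xi-\lambda\mp\omega|^2 ,
\end{equation}
and the local susceptibility diverges as $T^{2\Delta_{\rm spin}-1}$ when
$\Delta_{\rm spin}<\hf$. On the ferromagnetic part of the marginal line this
gives the exponent $x(2-x)/3$ of Ref.~\cite{GS}. At the most stable points,
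$\zeta=\pm1/6$, we find $C/T\propto T^{-5/6}$ and
$\chi_{\rm loc}\propto T^{-1/6}$.

Lastly, we determine which weakly coupled models flow to the manifold, assuming
$\cal P$ or $\cal T$. The decoupled point has fourteen marginal singlets: the
ten currents, and $O_{10p}$ and $O_{01p}$ with $p=0,1$. Six of the currents
generate $k_1$ and $k_2$ (the charges of the two sites commute with $D$). These
scatterers can be moved away from the impurities and do not affect the flow.
Three currents shift $\xi$. The tenth is the low-energy part of
$i(B_1^\dagger B_2-{\rm h.c.})$, which like $O_{01p}$ is odd under both $\cal P$
and $\cal T$. We are left with $\xi$ and the couplings $y_1$ of $O_{101}$ and
$y_2$ of $O_{100}$.

Let $\lambda_{1,2}$ be the lattice vectors of these two operators and
$\nu_j=\xi_0-\lambda_j$, so that $|\nu_j|^2=2$ and $\nu_1\cdot\nu_2=-1$. To
first order their dimensions are $1+\epsilon_j$, with
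\begin{equation}
\epsilon_{1,2}=\nu_{1,2}\cdot(\xi-\xi_0)=\xi_c\mp\tfrac32(\xi_s-1-\xi_f).
\end{equation}
Each $y_j$ alone obeys the Anderson-Yuval equations \cite{AYH} of the model
(\ref{SB}). With $\ell$ the logarithm of the time cutoff and a suitable
normalization of $y_j$, they read $dy_j/d\ell=-\epsilon_jy_j$ and
$d\xi/d\ell=-2y_j^2\nu_j$. No mixed quadratic terms can appear, because $y_1$
and $y_2$ are both odd under $\cal X$ and have opposite signs under $\cal C$.
Denoting $d/d(2\ell)$ by a dot, we obtain
\begin{equation}
\dot y_j=-\hf\epsilon_jy_j,\qquad
\dot\epsilon_1=-2y_1^2+y_2^2,\qquad \dot\epsilon_2=y_1^2-2y_2^2 .
\label{Toda}
\end{equation}
In particular $\dot\xi_c=-(y_1^2+y_2^2)/2$. Higher-order corrections to
$\dot\xi_c$ vanish at $y=0$ and are even in $y$, so they cannot change its sign.
Near the decoupled point, the manifold therefore contains all fixed points with
these symmetries.

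Equations (\ref{Toda}) are those of an open three-site Toda chain \cite{Fl},
with the sign of the interaction reversed. Define
$\kappa_+=(2\epsilon_1+\epsilon_2)/3$,
$\kappa_-=-(\epsilon_1+2\epsilon_2)/3$ and $\kappa_0=-\kappa_+-\kappa_-$. Then
$\dot\kappa_+=-y_1^2$, $\dot\kappa_-=y_2^2$, $\epsilon_1=\kappa_+-\kappa_0$ and
$\epsilon_2=\kappa_0-\kappa_-$. Direct differentiation shows that the polynomial
\begin{equation}
W(z)=(z-\kappa_+)(z-\kappa_0)(z-\kappa_-)+y_1^2(z-\kappa_-)+y_2^2(z-\kappa_+)
\end{equation}
is conserved. For $y_1y_2\ne0$, the flow (\ref{Toda}) ends on the manifold if
and only if $W$ has three real roots and the initial couplings satisfy
\begin{equation}
\kappa_-<z_3\le z_2\le z_1<\kappa_+ .
\label{crit}
\end{equation}
The final dimensions are then $\Delta_{101}=1+z_1-z_2$ and
$\Delta_{100}=1+z_2-z_3$.

To prove this, suppose first that the flow stays bounded. The monotonic
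functions $\kappa_\pm$ converge, so the $y_j^2$ are integrable. They have
bounded derivatives and hence tend to zero. The limits of the $\epsilon_j$ are
non-negative, since otherwise $y_j$ would grow. The limits of
$\kappa_+,\kappa_0,\kappa_-$ are thus the roots of $W$ in decreasing order, and
strict monotonicity gives (\ref{crit}).

Conversely, assume (\ref{crit}). We have
$W(\kappa_+)=y_1^2(\kappa_+-\kappa_-)$ and
$W(\kappa_-)=-y_2^2(\kappa_+-\kappa_-)$. If $\kappa_+$ or $\kappa_-$ first met a
root at finite $\ell$, we would have $\kappa_+=\kappa_-$ and a triple root
there. This is impossible, since $dW/dz=y_1^2+y_2^2>0$ at such a point. Hence
$\kappa_\pm$ stay bounded. So do the $y_j$, because the coefficient of $z$ in
$W$ is conserved.

Condition (\ref{crit}) requires $\kappa_+-\kappa_-=2\xi_c>0$, that is, pair
hopping of a definite sign. For $\epsilon_1=\epsilon_2$ and $|y_1|=|y_2|=y$ it
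reduces to $\xi_c\ge\sqrt2\,y$. The first line of (\ref{Hprime}) does not
generate $\xi_c$ at first order: $I$ and $V_e+V_o$ conserve the charge of each
site, while $J_-$ and $V_e-V_o$ are odd under $\cal X$. With generic weak
couplings, the conventional model therefore runs away from the decoupled point.
Pair hopping of the same order as those couplings is enough to restore the
non-Fermi liquid.

The spectra, dimensions and stability regions found here are exact, while
(\ref{crit}) holds to leading order in the couplings. We have not classified
the fixed points off this manifold, except locally as stated above. Whether the
conventional model enters the stable region at intermediate coupling depends on
the non-universal relation between $\xi$ and the bare parameters. It can be
decided by fitting NRG levels to Eqs.~(\ref{Z}) and (\ref{mu}).

\begin{table}[p]
\caption{Lowest levels of Eq.~(\ref{Z}) on the line $\xi=(1+x/3)\xi_0$. Each
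vector stands for all its permutations within the first three and the last five
entries, with all signs allowed in $\Gamma$.}
\label{tab1}
\begin{ruledtabular}
\begin{tabular}{lcc}
$\lambda$ & $\Delta$ & Degeneracy\\ \hline
$(0,0,0;0,0,0,0,0)$ & $\frac38(1+x/3)^2$ & 1\\
$(1,1,0;0,0,0,0,0)$ & $\frac13+(1-x)^2/24$ & 3\\
lowest levels of $\Theta_{\mu'}$ & $\frac12$ & 16\\
$(\hf,\hf,\hf;\pm\hf,\pm\hf,\pm\hf,\pm\hf,\pm\hf)$ & $\frac58+x^2/24$ & 16\\
$(1,1,1;\pm1,0,0,0,0)$ & $\frac12+\frac38(1-x/3)^2$ & 10\\
$(1,0,0;\pm1,0,0,0,0)$ & $\frac56+(1+x)^2/24$ & 30\\
\end{tabular}
\end{ruledtabular}
\end{table}

\begin{table}[p]
\caption{The eight operators $O_{mnp}$ closest to the decoupled point. The
columns give the scattering matrix of the Fermi liquid to which each leads when
relevant, its signs under the discrete symmetries, and its dimension on the line
$\xi=(1+x/3)\xi_0$.}
\label{tab2}
\begin{ruledtabular}
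\begin{tabular}{ccccccc}
$mnp$ & $\pm S$ & $\cal P$ & $\cal X$ & $\cal C$ & $\cal T$ & $\Delta_{mnp}$\\
\hline
000 & $1$       & $+$ & $+$ & $+$ & $+$ & $(3+x)^2/6$\\
101 & $\tau^x$  & $+$ & $-$ & $+$ & $+$ & $1-x/2+x^2/6$\\
100 & $i\tau^x$ & $+$ & $-$ & $-$ & $+$ & $1+x/2+x^2/6$\\
001 & $i$       & $+$ & $+$ & $-$ & $+$ & $3/2+x^2/6$\\
111 & $\tau^z$  & $-$ & $+$ & $+$ & $+$ & $(3-x)^2/6$\\
011 & $\tau^y$  & $-$ & $-$ & $-$ & $-$ & $1-x/2+x^2/6$\\
010 & $i\tau^y$ & $-$ & $-$ & $+$ & $-$ & $1+x/2+x^2/6$\\
110 & $i\tau^z$ & $-$ & $+$ & $-$ & $+$ & $3/2+x^2/6$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
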